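\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\underline{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Signatures of smoothable complete intersections]{Closed manifolds
of every signature\\ from homogeneous complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, in all dimensions, the signatures of the closed smooth
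$1$-connected manifolds whose rational cohomology is a homogeneous
artinian complete intersection with relations of given degrees: every
value allowed by the middle Betti number occurs. We also prove that a
$1$-connected Poincar\'e $\Q$-algebra of dimension $4k$, having a class
$x$ of degree $4$ with $x^{\lfloor (k-1)/2\rfloor}\ne 0$, is realized by a
closed smooth manifold as soon as its inner product is integral. The
exponent is optimal for infinitely many $k$. For $k\le 2$, both results
are due to Papadima and P\u{a}unescu.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Homogeneous complete intersections}
\label{subsec:ci}
Following Papadima and P\u{a}unescu~\cite{PP}, a \emph{homogeneous
$WACI$} (weighted artinian complete intersection) is a graded algebra
\[
\A=\Q[x_1,\dots,x_n]/(f_1,\dots,f_n),\qquad |x_i|=2,
\]
where $f_1,\dots,f_n$ is a regular sequence of forms (homogeneous
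polynomials) of degrees $d_i\ge 2$. Regularity means that the origin is
their only common complex zero. We call $\dd=(d_1,\dots,d_n)$ the
\emph{degree vector}. Such an algebra satisfies Poincar\'e duality, and has
the Betti numbers of $\prod_i\C\PP^{d_i-1}$; see~\cite{H}. Its formal
dimension is $4k$ when $\sum_i(d_i-1)=2k$, and then the dimension of
$\A^{2k}$ is
\begin{equation}
\label{eq:r}
r(\dd)=\#\{z\in\Z^n \mid 0\le z_i<d_i,\ z_1+\dots+z_n=k\}.
\end{equation}

\subsection{Smoothing and integrality}
\label{subsec:int}
A $1$-connected Poincar\'e duality $\Q$-algebra $\A$ is \emph{smoothable}
if it is the rational cohomology algebra of a $1$-connected closed smooth
manifold. By the work of Sullivan~\cite{S} and Barge~\cite{Ba},
obstructions arise only in formal dimension $4k$. There, an orientation
$\omega\in\A^{4k}\setminus\{0\}$ makes $\A^{2k}$ an inner product space,
with a class in the Witt ring $W(\Q)$ and a signature $\sigma$. A smoothable
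algebra satisfies the \emph{integrality condition}
\begin{equation}
\label{eq:z}
(\A^{2k},\cdot_\omega)=\sigma\br{1}\ \text{ in } W(\Q),\quad
\text{for some orientation }\omega .
\end{equation}
Equivalently, $\A^{2k}$ has an orthogonal basis of vectors of square
$\pm\omega$.

Two theorems of~\cite{PP} concern dimensions $4$ and $8$. The first
\cite[Theorem 3.2]{PP} says that \eqref{eq:z} is then sufficient for
smoothability. The second \cite[Theorem 4.1]{PP} says that smooth manifolds
account for all degree vectors and signatures of homogeneous $WACI$'s; it
is proved by examples, for each of the seven degree vectors involved. The
first theorem fails in dimension $12$ \cite[Remark 3.3]{PP}. Later work of
Su~\cite{Su}, Fowler--Su~\cite{FS} and Kennard--Su~\cite{KS}, mainly on
truncated polynomial algebras, shows how the further obstructions depend on
the binary digits of the dimension and on Bernoulli numbers.

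\subsection{Main results}
\label{subsec:res}
We extend both theorems to all dimensions. Our main result is
Theorem~\ref{thm:real}: a smoothable homogeneous $WACI$ with degree vector
$\dd$ and signature $\sigma$ exists if and only if
\begin{equation}
\label{eq:range}
|\sigma|\le r(\dd)\quad\text{and}\quad \sigma\equiv r(\dd)\pmod 2 .
\end{equation}
These conditions hold for every inner product space of rank $r(\dd)$, so
the issue is existence.

Without the requirement of smoothability, the question is classical. The
signature is the degree of the real map $(f_1,\dots,f_n)$, by the formula
of Eisenbud--Levine and Khimshiashvili; see~\cite{EL} and
\cite[Theorem 2.1]{PP}. The bound in \eqref{eq:range} is then the
Petrovskii--Oleinik inequality, in the form given by Arnold~\cite{Ar}, and
Khovanskii proved that it is sharp \cite{Kh1,Kh2}. Section~\ref{sec:sign}
contains what we need from this circle of ideas: a version of the
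Euler--Jacobi argument of~\cite{Kh1}, and an extremal example of
Khovanskii's type. Real constructions give no control of \eqref{eq:z}, which
imposes a condition at every prime. For results on the inner products of
complete intersections of small length over general fields, see~\cite{QSW}.

Section~\ref{sec:smooth} reduces smoothing to integrality.
Theorem~\ref{thm:smooth} states that \eqref{eq:z} is the only obstruction
whenever $x^{\lfloor(k-1)/2\rfloor}\ne0$ for some $x\in\A^4$. This
hypothesis is empty for $k\le2$, and holds for all algebras generated in
degrees $2$ and $4$. The exponent cannot be lowered when $k+1$ is a power of
$2$; see Example~\ref{ex:sharp}. The section ends with an arithmetic lemma,
which allows us to correct a Witt class once two summands of odd rank can be
rescaled independently.

In Section~\ref{sec:hom} we construct the algebras. We arrange that $n-1$
of the relations cut out a reduced set, together with a few linearly
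independent rational points, in general of high multiplicity. The reduced
set is used to prescribe the signature, and the other points to achieve
integrality.

\section{Signature and zeros}
\label{sec:sign}

The inner product of a homogeneous $WACI$ can be read off from the zeros of
all but one of its relations. Let $f_1,\dots,f_{n-1}$ be rational forms of
degrees $d_1,\dots,d_{n-1}$, defining a finite subscheme
$Z=Z(f_1,\dots,f_{n-1})$ of $\PP^{n-1}$. Choose a rational linear form
$\ell$ without zeros on $Z$, and put
\[
\B=\Q[x_1,\dots,x_n]/(f_1,\dots,f_{n-1},\ell-1),\qquad
D=\sum_{i<n}(d_i-1).
\]
Thus $\B$ is the coordinate ring of $Z$. Let $\B_j$ be the image in $\B$ of
the polynomials of degree at most $j$, with $\B_j=0$ for $j<0$.

\begin{lemma}
\label{lem:zeros}
The subspace $\B_{D-1}$ is the kernel of a nonzero functional
$\rho\colon\B\to\Q$. Let $f$ be a rational form of degree $d\ge1$ without
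zeros on $Z$, where $D+d-1=2k$. Then
\[
\beta_f(u,u')=\rho(uu'/f)
\]
is a nondegenerate inner product on $\B$. It is Witt equivalent to
$(\A^{2k},\cdot_\omega)$, for a suitable orientation of
$\A=\Q[x_1,\dots,x_n]/(f_1,\dots,f_{n-1},f)$.
\end{lemma}

\begin{proof}
Grade $R=\Q[x_1,\dots,x_n]/(f_1,\dots,f_{n-1})$ by polynomial degree. The
sequence $f_1,\dots,f_{n-1},\ell$ is regular, so $R$ is a free graded
$\Q[\ell]$-module. Hence $R_j\to\B_j$ is bijective, and the associated
graded algebra of $\B$ is $R/\ell R$. The latter has Poincar\'e duality,
with top degree $D$. It follows that $\B_D=\B$, that $\B_{D-1}$ is a
hyperplane, and that the pairing $\rho(uu')$ is nondegenerate. The
orthogonal of $\B_j$ for this pairing contains $\B_{D-1-j}$, and equals it
by a dimension count.

Since $f$ is a unit of $\B$, the pairing $\beta_f$ is nondegenerate too.
Put $N=f\B_{k-d}\subset\B_k$. We have $\A^{2k}=\B_k/N$ and
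$\A^{4k}=\B/f\B_{D-1}$, and $u\mapsto\rho(u/f)$ orients $\A$. The
$\beta_f$-orthogonal of $N$ is $\B_{D-1-k+d}=\B_k$. So the inner product
space $\A^{2k}$ is $N^\perp/N$, which is Witt equivalent to $(\B,\beta_f)$.
\end{proof}

The space $(\B,\beta_f)$ is the orthogonal sum of the local rings of $Z$.
We shall use three simple facts.

\begin{enumerate}
\item[(Z1)] At a rational point $v$ of $Z$, the rank of the summand is the
multiplicity of $v$. Replacing $f$ by another form $\tilde f$ as in the
lemma multiplies this summand by $\br{\tilde f(v)/f(v)}$. Indeed, an element
of the local ring with value $1$ at $v$ is a square.
\item[(Z2)] Let $K$ be a reduced direct factor of $\B$. Then
$\rho(u)=\Tr_{K/\Q}(\gamma u)$ on $K$, for some $\gamma\in K^*$. The
corresponding summand is isometric to $\Tr\br{\gamma f}$, where
$\Tr\br{\alpha}$ denotes the pairing $\Tr_{K/\Q}(\alpha uu')$. Its signature
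is $\sum_z\sgn(\gamma(z)f(z))$, summed over the real points of $K$.
\item[(Z3)] Regularity of a sequence of $n$ real forms of given degrees is
an open condition, and $|\sigma|$ is locally constant in the coefficients.
Indeed, the graded pieces of the quotient form vector bundles, on which the
Poincar\'e pairing stays nondegenerate.
\end{enumerate}

\begin{example}
\label{ex:grid}
Let $\sum_i(d_i-1)=2k$, and write
\[
\varphi_d(y)=y(y-h)\cdots(y-(d-1)h),
\]
a form in $y$ and $h$. Consider the quotient of $\Q[y_1,\dots,y_n,h]$ by
\[
\varphi_{d_1}(y_1),\ \dots,\ \varphi_{d_n}(y_n),\quad
(k+\tfrac12)h-(y_1+\dots+y_n).
\]
The first $n$ forms define the grid $0\le z_i<d_i$ of integer points in the
chart $h=1$, and the last one has no zero there. Eliminating one variable,
we get a homogeneous $WACI$ with degree vector $\dd$. We claim that
$|\sigma|=r(\dd)$.

Apply Lemma~\ref{lem:zeros} in $n+1$ variables, with $\ell=h$. By Lagrange
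interpolation, $\rho(u)=\sum_z u(z)/\prod_i\varphi_{d_i}'(z_i)$ vanishes on
polynomials of degree less than $2k$. With $|z|=\sum_i z_i$, the signature
is therefore
\[
\sum_z(-1)^{|z|}\sgn(k+\tfrac12-|z|).
\]
The central symmetry of the grid cancels the level $|z|=k+j$ against the
level $|z|=k-j$, for each $j>0$. What remains is $(-1)^kr(\dd)$.
\end{example}

\section{Smoothing in all dimensions, and the integrality condition}
\label{sec:smooth}

\subsection{A class of degree four}
\label{subsec:four}
We first give a condition under which integrality implies smoothability.

\begin{theorem}
\label{thm:smooth}
Let $\A$ be a $1$-connected Poincar\'e duality $\Q$-algebra of formal
dimension $4k>0$. Suppose that $x^{\lfloor(k-1)/2\rfloor}\ne0$ for some
$x\in\A^4$, where $x^0=1$. Then $\A$ is smoothable if and only if it
satisfies \eqref{eq:z}. In particular, this equivalence holds whenever $\A$
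is generated in degrees $2$ and $4$.
\end{theorem}

We recall the topological input. Identify $\Omega^{SO}_{4j}\otimes\Q$ with
the space of rational vectors indexed by the partitions of $j$, by means of
Pontrjagin numbers. Let $\Lambda_j$ be the full lattice of classes of closed
oriented manifolds. Given an orientation of $\A$, a \emph{total class}
$q=1+q_1+\dots+q_k$, with $q_i\in\A^{4i}$, has a vector of Pontrjagin
numbers $[q]$, and an $L$-genus $L[q]$.

\begin{enumerate}
\item[(T1)] Let $k\ge2$. If $(\A^{2k},\cdot_\omega)=\sigma\br1$, and some
total class satisfies $[q]\in\Lambda_k$ and $L[q]=\sigma$, then $\A$ is
smoothable. This is the theorem of Sullivan \cite[Theorem 13.2]{S} and
Barge~\cite{Ba}, applied to the formal space with cohomology $\A$; see also
\cite[Theorem 2.1]{Su}.
\item[(T2)] For $p=2$ and for primes $p>2j+1$, the lattice
$\Lambda_j\otimes\Z_p$ consists of all $p$-integral vectors. Indeed, in the
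basis of monomial symmetric functions, the characteristic numbers of the
products of spaces $\C\PP^{2i}$ form a triangular matrix, whose diagonal
entries are products of numbers $2i+1$ with $i\le j$ \cite[\S16]{MS}.
\item[(T3)] The coefficient of the $j$-th Pontrjagin class in $L_j$ is
\[
\lambda_j=2^{2j}(2^{2j-1}-1)|B_{2j}|/(2j)!\,,
\]
where $B_{2j}$ is the Bernoulli number. The coefficient of its square in
$L_{2j}$ is $(\lambda_j^2-\lambda_{2j})/2$. The $2$-adic valuation of
$\lambda_j$ is one less than the number of ones in the binary expansion of
$j$. See \cite[\S19]{MS} and \cite[\S2]{FS}. All coefficients of $L_j$ are
$p$-integral for $p=2$ and for $p>2j+1$, since this is true of $t/\tanh t$
up to order $t^{2j}$.
\item[(T4)] There is a closed almost parallelizable $4j$-manifold whose
signature is a power of $2$ times $(2^{2j-1}-1)$ times the numerator of
$|B_{2j}|/4j$; see~\cite{MK} and the introduction of~\cite{KR}.
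\end{enumerate}

Let $\Sigma_j\in\Omega^{SO}_{4j}\otimes\Q$ be the vector of signature $1$
whose decomposable Pontrjagin numbers vanish. Its only nonzero entry is
$1/\lambda_j$. The class of the manifold in (T4) is its signature times
$\Sigma_j$.

\begin{lemma}
\label{lem:prime}
For every $k\ge1$ and every prime $p$, at least one of the following holds.
\begin{enumerate}
\item \label{it:high}
There is $j$ with $k/2<j\le k$ and $\Sigma_j\in\Lambda_j\otimes\Z_p$.
\item \label{it:mid}
The number $k$ is even, $p>2k+1$, and $(\lambda_{k/2}^2-\lambda_k)/2$ is the
square of a unit of $\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=2$, take for $j$ the power of $2$ in $(k/2,k]$, and use (T2), (T3).

For odd $p\le2k+1$, take for $j$ a multiple of $(p-1)/2$ in $(k/2,k]$. By
von Staudt's theorem, $p$ divides the denominator of $B_{2j}$. Also
$2^{2j-1}\equiv1/2\not\equiv1\pmod p$. So the signature in (T4) is prime to
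$p$, and \eqref{it:high} holds.

Let $p>2k+1$. Expand $t/\sinh t=\sum_{i\ge0}c_it^{2i}$, so that $c_0=1$ and
\[
c_i=\frac{(2-2^{2i})B_{2i}}{(2i)!}=(-1)^i2^{1-2i}\lambda_i
\qquad(i\ge1).
\]
The numbers $c_0,\dots,c_k$ are $p$-integral. Let $j\le k$ be the largest
index for which $c_j$ is a $p$-adic unit, and consider
\[
\Pi(X)=\sum_{i=0}^kc_i\,X(X-1)\cdots(X-2i+1).
\]
Comparing coefficients in $(t/\sinh t)\cdot\sinh t=t$ gives $\Pi(1)=1$ and
$\Pi(3)=\Pi(5)=\dots=\Pi(2k+1)=0$. Modulo $p$, the polynomial $\Pi$ has
degree $2j$ and at least $k$ distinct roots. Hence $2j\ge k$. If $2j>k$,
then \eqref{it:high} follows from (T2).

Suppose that $2j=k$. The coefficient of $t^{2k}$ in $(t/\sinh t)^2$ is then
congruent to $c_j^2$, so it is a unit. Since
$(t/\sinh t)^2=-t^2(\coth t)'$, this coefficient equals
$-(2k-1)2^{2k}B_{2k}/(2k)!$. Thus $B_{2k}$ is a unit, while $c_k$ is not.
This forces $2\equiv2^{2k}\pmod p$, so $2$ is a square modulo $p$. Now
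$(\lambda_j^2-\lambda_k)/2\equiv\lambda_j^2/2$ is a nonzero square modulo
$p$, which gives \eqref{it:mid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Assume \eqref{eq:z}, with $\sigma\ge0$. For $k=1$, the algebra is realized
by $S^4$ or by a connected sum of copies of $\C\PP^2$ and
$\overline{\C\PP^2}$. Let $k\ge2$. For each prime $p$, we first find a total
class $q$ in $\A\otimes\Q_p$ such that
\begin{equation}
\label{eq:local}
[q]\in\Lambda_k\otimes\Z_p\quad\text{and}\quad L[q]=\sigma .
\end{equation}

In case \eqref{it:high} of Lemma~\ref{lem:prime}, put $i=k-j$. As $i<k/2$,
we have $x^i\ne0$. By duality there is $y\in\A^{4j}$ with $x^iy=\omega$, and
$y^2=0$ for degree reasons. Set
\[
q=(1+\epsilon x)^{2i+1}\,
(1+\eta\,\epsilon^{-i}\lambda_j^{-1}y),
\qquad \epsilon\in\Q_p^*,\ \eta\in\Q_p .
\]
Only the monomials $x^k$ and $x^iy$ contribute to the Pontrjagin numbers.
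Collecting their coefficients, we obtain
\[
[q]=\epsilon^k\,[(1+x)^{2i+1}]+\eta\,[\C\PP^{2i}]\cdot\Sigma_j .
\]
Take for $\epsilon$ a power of $p$ so high that the first term lies in
$\Lambda_k\otimes\Z_p$. The $L$-genus of this term is then in $\Z_p$. The
vector $[\C\PP^{2i}]\cdot\Sigma_j$ lies in the same lattice and has
$L$-genus $1$. So \eqref{eq:local} holds for a suitable $\eta\in\Z_p$.

In case \eqref{it:mid}, write $(\lambda_{k/2}^2-\lambda_k)/2=\kappa^2$ with
$\kappa\in\Z_p^*$. By \eqref{eq:z} there is $z\in\A^{2k}$ with
$z^2=\sigma\omega$. Then $q=1+z/\kappa$ satisfies \eqref{eq:local}, by (T2)
and (T3).

Fix a homogeneous basis of $\A$ containing $\omega$. Let $S$ be a finite set
of primes, containing all $p\le2k+1$, such that the structure constants of
$\A$ and $1/\lambda_k$ lie in $\Z[1/S]$. By the Chinese remainder theorem,
choose $q_1,\dots,q_{k-1}$ with coordinates in $\Z[1/S]$, close to the
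solution of \eqref{eq:local} at each $p\in S$. Define $q_k$ by the equation
$L[q]=\sigma$. For $p\in S$, the class $q_k$ is also close to its local
counterpart, so $[q]$ lies in the open set $\Lambda_k\otimes\Z_p$. For
$p\notin S$ the same holds by (T2) and (T3). Hence $[q]\in\Lambda_k$, and
(T1) applies.

Finally, if $\A$ is generated in degrees $2$ and $4$, then $\A^{4k}$ is
spanned by products of $k$ elements of $\A^4$. By polarization, $x^k\ne0$
for some $x\in\A^4$.
\end{proof}

\begin{example}
\label{ex:sharp}
Let $k=2^s-1$ with $s\ge2$, and put $a=(k-1)/2$. The algebra
\[
\A=\Q[x,y,z]/(x^a,\ y^2,\ xz,\ yz,\ z^2-x^{a-1}y),
\]
with $|x|=4$, $|y|=4(2^{s-1}+1)$ and $|z|=2k$, has Poincar\'e duality in
formal dimension $4k$. It satisfies $x^{a-1}\ne0$, and \eqref{eq:z} holds
with $\sigma=1$, because $\A^{2k}=\Q z$. We show that $\A$ is not
smoothable, by a parity argument like that of \cite[\S2]{FS}.

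The total Pontrjagin class of a realizing manifold could be written as
$q=U(1+V)$, where $U=1+q_1+\dots+q_{a-1}$ is a polynomial in $x$, and
$V\in y\A$. The components $V_j\in\A^{4j}$ are integral polynomials in the
$q_i$, and their pairwise products vanish. Since $L$ is multiplicative,
\[
L_k(q)=\sum_{2^{s-1}<j<2^s}\lambda_j\,V_j\,L_{k-j}(U).
\]
No index $j$ here is a power of $2$. By (T3) and the integrality of
Pontrjagin numbers, the signature would be even, a contradiction. For $s=2$
this is the algebra of \cite[Remark 3.3]{PP}.
\end{example}

\begin{remark}
\label{rem:low}
Theorem~\ref{thm:smooth} leads to a complete answer up to dimension $19$. In
dimension $12$, an algebra satisfying \eqref{eq:z} is smoothable if and only
if $\A^4\ne0$ or $62\mid\sigma$. Indeed, for $\A^4=0$ the condition is
$\sigma\Sigma_3\in\Lambda_3$. As $\lambda_3=62/945$, it implies
$62\mid\sigma$. The converse follows from (T2) at $2$, and from (T4) at odd
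primes. In dimension $16$, condition \eqref{eq:z} always suffices. If
$z^2=\sigma\omega$ with $z\in\A^8$, then $1+6z+39\sigma\omega$ has the
Pontrjagin numbers of $\sigma$ copies of the Cayley plane.
\end{remark}

\subsection{Correcting a Witt class}
\label{subsec:witt}
The next lemma will be our source of integrality. The facts on quadratic
spaces over $\Q$ and $\Q_p$ used in its proof may be found in \cite{MH} and
\cite[Chapter IV]{Se}.

\begin{lemma}
\label{lem:witt}
Let $K=\Q[\theta]$ be a finite reduced $\Q$-algebra having $\Q$ as a direct
factor, and let $\gamma\in K^*$. Let $E,O_1,O_2\in W(\Q)$, with $O_1$ and
$O_2$ of odd rank. Assume that $E+\Tr\br\gamma+O_1+O_2$ has signature zero.
Then there are $\tau\in\Q$ with $\tau-\theta\in K^*$, and positive rationals
$u_1,u_2$, such that
\[
E+\Tr\br{\gamma(\tau-\theta)}+\br{u_1}O_1+\br{u_2}O_2=0 .
\]
\end{lemma}

\begin{proof}
Let $I\subset W(\Q)$ be the ideal of classes of even rank. Write
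$O_i=\br{\delta_i}+N_i$ with $N_i\in I^2$; here $\delta_i$ is the signed
discriminant of $O_i$. The group $I^2$ is generated by the norms of
quaternion algebras, which are multiplicative and represent every positive
rational. So $\br uN_i=N_i$ for all $u>0$. Put
\[
T(\tau)=-\bigl(E+\Tr\br{\gamma(\tau-\theta)}+N_1+N_2\bigr).
\]
We must solve $T(\tau)=\br{u_1\delta_1,u_2\delta_2}$. For large positive
$\tau$, the signature of $T(\tau)$ is $\sgn\delta_1+\sgn\delta_2$; in
particular its rank is even. It is therefore enough to find a large $\tau$
for which $T(\tau)$ has a representative of rank $2$, since the two diagonal
entries will then have the required signs.

By the Hasse--Minkowski theorem, it suffices that the anisotropic part of
$T(\tau)$ have rank at most $2$ over each completion of $\Q$. Over $\R$ this
is clear. Over $\Q_p$, anisotropic spaces have rank at most $4$, and the one
of rank $4$ has square discriminant. So the condition holds if the
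discriminant of $T(\tau)$ has odd valuation. For odd $p$, it also holds if
$T(\tau)$ has a unimodular representative over $\Z_p$.

Let $\chi$ be the characteristic polynomial of $\theta$; it has simple
roots. Choose a finite set of primes $S\ni2$ such that, for $p\notin S$, the
classes $E,N_1,N_2$ have unimodular representatives over $\Z_p$, the
polynomial $\chi$ is $p$-integral with unit discriminant, and $\gamma$ is a
unit of $\Z_p[\theta]$.

Let $p\notin S$ and $\tau\in\Z_p$, with $\chi(\tau)\ne0$. The ring
$\Z_p[\theta]$ is a product of unramified extensions of $\Z_p$. Since $\chi$
has simple roots modulo $p$, the element $\tau-\theta$ is a unit in all
factors, except possibly in one factor equal to $\Z_p$. Hence $T(\tau)$ is
represented by the sum of a unimodular space and a space $\br w$. If $w$ has
even valuation, $T(\tau)$ has a unimodular representative. Otherwise its
discriminant has odd valuation. In both cases the local condition holds.

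Let $p\in S$. The discriminant of $T(\tau)$ is a constant times
$\chi(\tau)$, modulo squares. By hypothesis, $\chi$ has a simple rational
root $\theta_0$. If the valuation of $\tau-\theta_0$ is large and has the
appropriate parity, then the discriminant has odd valuation. So the local
condition holds on a nonempty open subset of $\Q_p$.

By the Chinese remainder theorem, there are arbitrarily large
$\tau\in\Z[1/S]$ lying in these open sets for all $p\in S$.
\end{proof}

\section{Homogeneous complete intersections}
\label{sec:hom}

We now come to the main result.

\begin{theorem}
\label{thm:real}
Let $\dd=(d_1,\dots,d_n)$, with $d_i\ge2$ and $\sum_i(d_i-1)=2k$, and let
$\sigma\in\Z$. The following are equivalent.
\begin{enumerate}
\item There is a $1$-connected closed oriented smooth $4k$-manifold of
signature $\sigma$, whose rational cohomology is a homogeneous $WACI$ with
degree vector $\dd$.
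\item $|\sigma|\le r(\dd)$ and $\sigma\equiv r(\dd)\pmod2$.
\end{enumerate}
\end{theorem}

The proof occupies this section. Write $r=r(\dd)$, and fix $\sigma$ with
$0\le\sigma\le r$ and $\sigma\equiv r\pmod2$. By Theorem~\ref{thm:smooth},
it suffices to construct a homogeneous $WACI$ with degree vector $\dd$ whose
Witt class is $\sigma\br1$ for some orientation.

\begin{lemma}
\label{lem:two}
Theorem~\ref{thm:real} holds for $n\le2$.
\end{lemma}

\begin{proof}
For $n=1$, take $\C\PP^{2k}$. For $n=2$ and $d_1\le d_2$, we have $r=d_1$.
Take $f_1=\varphi_{d_1}$, so that $\B=\Q^r$ in Lemma~\ref{lem:zeros}. A form
$f$ of degree $d_2$ may be given arbitrary values at the $r$ points of $Z$.
Hence $\beta_f$ can be any diagonal inner product of rank $r$.
\end{proof}

From now on, $n\ge3$. We shall deform the algebra of Example~\ref{ex:grid},
after rewriting its relations two at a time.

\begin{lemma}
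\label{lem:pair}
Let $2\le a\le b$, and put $g=\prod_{j=a-1}^{b-1}(s-jh)$. There is a rational
form $P(x,s,h)$ of degree $a-1$ such that
\[
\varphi_b(s-x)\equiv gP\pmod{\varphi_a(x)},\qquad
P(x,0,0)=\kappa x^{a-1}\ \text{ with }\kappa\ne0 .
\]
\end{lemma}

\begin{proof}
Divide $\varphi_b(s-x)$ by $\varphi_a(x)$, as polynomials in $x$. The
remainder is a form of degree $b$, of degree less than $a$ in $x$. For $h=1$
and $s=j\in\{a-1,\dots,b-1\}$, it vanishes at $x=0,\dots,a-1$, hence for all
$x$. So it is divisible by $g$. Setting $h=0$, we find
$\kappa=(-1)^{a-1}\binom{b}{a-1}$.
\end{proof}

\subsection{The initial relations}
\label{subsec:setup}
The number of even entries of $\dd$ is even. We divide the entries into $m$
pairs $a_i\le b_i$ and $n-2m$ single entries $c_j$, according to the
following cases.
\begin{enumerate}
\item[(I)] All $d_i$ are odd. Take $m=1$.
\item[(II)] $n=3$, and two $d_i$ are even. Take $m=1$, with $c_1$ even.
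\item[(III)] $n\ge4$, and some $d_i$ is even. Take $m=\lfloor n/2\rfloor$,
with $a_i\equiv b_i\pmod2$ for all $i$, and with $a_1$ even. The single
entry, if there is one, is odd.
\end{enumerate}
The numbers $e_i=b_i-a_i+1$ are odd in cases (I) and (III), while $e_1$ is
even in case (II).

Rename the variables of Example~\ref{ex:grid}: those of the $i$-th pair
become $x_i$ and $s_i-x_i$, and the single ones are called $y_j$. The linear
relation reads
\begin{equation}
\label{eq:lin}
\sum_is_i+\sum_jy_j=(k+\tfrac12)h ,
\end{equation}
and we use it to eliminate $s_m$. The remaining $n$ variables are coordinates
on $\PP^{n-1}$. Let $g_i(s_i,h)$, $P_i(x_i,s_i,h)$ and $\kappa_i$ be given by
Lemma~\ref{lem:pair} for the $i$-th pair, so that $\deg g_i=e_i$. Denote by
$F$ the sequence of $n-2$ forms
\[
\varphi_{a_i}(x_i),\quad g_iP_i\quad(i<m),\qquad \varphi_{c_j}(y_j)\quad
(j\le n-2m).
\]
Abbreviate $a=a_m$, $b=b_m$, $e=e_m$ and $G=g_m$. The algebra of
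Example~\ref{ex:grid} then has the relations
\begin{equation}
\label{eq:start}
F,\quad GP_m,\quad \varphi_a(x_m).
\end{equation}

Neither $F$ nor $G$ involves $x_m$. Let $v$ be the point where all
coordinates but $x_m$ vanish. Then $Z(F)$ is the cone with vertex $v$ over a
reduced grid. It is a union of rational lines, on each of which $h$ vanishes
only at $v$. On each line, $s_m/h$ is a constant in $\frac12+\Z$, by
\eqref{eq:lin}. So $Z(F,G)$ is supported at $v$.

Our first step is to prescribe the signature.

\begin{lemma}
\label{lem:sig}
There are rational forms $P$ and $f$, of degrees $a-1$ and $a$, with the
following properties.
\begin{enumerate}
\item \label{it:red}
$P(v)\ne0$, and $Z(F,P)$ is finite, reduced, and has a rational point $z_0$.
\item \label{it:sig}
The sequence $(F,GP,f)$ is regular, of signature $\pm\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $P=P_m-\delta h^{a-1}$, with $\delta$ a small rational number. Then
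$P(v)\ne0$. On each line of $Z(F)$, in the chart $h=1$, the form $P_m$ is a
nonconstant polynomial in $x_m$. We require that $\delta$ avoid the critical
values of these polynomials, so that $Y=Z(F,P)$ is reduced. The scheme
$Z(F,GP)$ is the disjoint union of $Y$ and $Z(F,G)$.

Put $f_0=\varphi_a(x_m)$. By \eqref{eq:start} and (Z3), the sequence
$(F,GP,f_0)$ is regular, of signature $\pm r$. Apply Lemma~\ref{lem:zeros}
to $Z(F,GP)$, and choose the sign of $\rho$ so that $\beta_{f_0}$ has
signature $r$. Let $\varepsilon$ be the signature of its summand at $v$. We
claim that
\begin{equation}
\label{eq:half}
|\varepsilon|\le r/2 .
\end{equation}
The local ring at $v$ is the graded complete intersection defined by $F$ and
$G$ in the $n-1$ variables other than $x_m$. Its top polynomial degree is
$2(k-a+1)$. Let $r'$ be the dimension of its middle component. The components
above the middle span an ideal of square zero, which is totally isotropic;
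hence $|\varepsilon|\le r'$. Let $z$ run over the integer points of the box
associated, as in \eqref{eq:r}, with the degrees of $F$. Since
$\deg G=b-a+1$, the number $r'$ counts those $z$ for which
$a-1\le k-|z|\le b-1$. Each of them extends in exactly $a$ ways to a point
counted by $r$. So $ar'\le r$, which proves \eqref{eq:half}.

In particular $Y$ contributes $r-\varepsilon>0$ to the signature, and has a
real point by (Z2). Choose a nearby rational point $z_0$ on the same line of
$Z(F)$, with $h(z_0)=1$, and replace $\delta$ by $P_m(z_0)$. This small
change preserves everything said so far, and gives \eqref{it:red}.

The conditions $f(z)=0$, for $z\in Y(\R)$, define distinct hyperplanes in the
space of real forms of degree $a$. Join $f_0$ to $-f_0$ by a path crossing
them one at a time. The sum in (Z2) goes from $r-\varepsilon$ to
$-(r-\varepsilon)$, in steps of $\pm2$. By \eqref{eq:half},
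\[
-(r-\varepsilon)\le\sigma-\varepsilon\le r-\varepsilon .
\]
So the sum equals $\sigma-\varepsilon$ on some open chamber. Choose a
rational $f$ in this chamber, with no complex zero on $Y$. Adding a multiple
of $x_mP$, which does not affect $f$ on $Y$, we may assume that
$f(v)=f_0(v)$. By (Z1), the signature of $\beta_f$ is $\sigma$.
\end{proof}

In case (I), the vertex has odd multiplicity $e\prod_jc_j$. In the other
cases its multiplicity is even, and we have to split it. The point is to
split it into so few pieces that a linear form can take arbitrary values on
them.

\begin{lemma}
\label{lem:split}
In cases \textup{(II)} and \textup{(III)}, there is a deformation
$(F_t,G_t)$ of $(F,G)=(F_0,G_0)$, by forms of the same degrees with
coefficients in $\Q[t]$, such that the following hold for every $t\in\Q^*$.
\begin{enumerate}
\item The forms $F_t$ vanish at $z_0$.
\item $Z(F_t,G_t)$ is supported at linearly independent rational points
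$v_1,\dots,v_\mu$.
\item The multiplicity of $v_1$ is odd, and so is the sum of the
multiplicities of $v_2,\dots,v_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $h(z_0)=1$, and put $w_i=x_i-x_i(z_0)h$. We shall only add
multiples of the $w_i$ to $F$, so the first property will hold. In both
cases $F$ contains a form of even degree. By B\'ezout's theorem, the total
multiplicity will be even. It is thus enough to determine the support, and to
check that $v_1$ has odd multiplicity.

\emph{Case} (II). Here $F=\varphi_c(y)$ and $G$ are coprime forms in $y=y_1$
and $h$, of even degrees $c=c_1$ and $e$. The algebra $\Q[y,h]/(F,G)$ has top
degree $c+e-2$. Choose a rational linear form $\xi(y,h)$ with
$\xi^{c+e-2}\notin(F,G)$, and write
\[
\xi^{c+e-1}=FG^\flat-GF^\flat ,
\]
where $F^\flat,G^\flat$ are forms in $y,h$ of degrees $c-1,e-1$. They are
coprime. Indeed, a common linear factor would be proportional to $\xi$, and
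cancelling it would contradict the choice of $\xi$. Set
\[
F_t=F+tw_1F^\flat,\qquad G_t=G+tw_1G^\flat ,
\]
and use $y,h,w_1$ as coordinates on $\PP^2$. At $v_1=v$, these two curves
have the coprime tangent cones $F^\flat$ and $G^\flat$. Their intersection
multiplicity there is $(c-1)(e-1)$, which is odd.

Since $F_tG^\flat-G_tF^\flat=\xi^{c+e-1}$, any other common zero has
$(y,h)=\zeta$, for a fixed nonzero rational vector $\zeta$ with
$\xi(\zeta)=0$. The vectors $(F(\zeta),G(\zeta))$ and
$(F^\flat(\zeta),G^\flat(\zeta))$ are nonzero and proportional. So exactly
one value of $w_1$ gives a common zero $v_2$, and this value is rational.

\emph{Case} (III). Put $G_t=G$. Obtain $F_t$ from $F$ by replacing
$\varphi_{a_i}(x_i)$ with
\[
\psi_i=\varphi_{a_i}(x_i)-t\,w_{i+1}P_i\qquad(i<m).
\]
Consider a common complex zero of $F_t$ and $G$, and let $i<m$. Either
$g_i=0$ or $P_i=0$ there. In the second case $\varphi_{a_i}(x_i)=0$, and then
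$\varphi_{b_i}(s_i-x_i)=0$ by Lemma~\ref{lem:pair}. In both cases $s_i$ is an
integer multiple of $h$. So are $s_m$ and the $y_j$. By \eqref{eq:lin}, we
get $h=0$, and then all $s_i$ and $y_j$ vanish. The equations reduce to
\[
x_i^{a_i-1}(x_i-t\kappa_ix_{i+1})=0\qquad(i<m).
\]
Here $x_{i+1}=0$ implies $x_i=0$. So the projective solutions are the points
$v_\nu$, $1\le\nu\le m$, given by
\[
x_i=0\quad(i<\nu),\qquad x_i=t\kappa_ix_{i+1}\quad(\nu\le i<m),\qquad
x_m=1 .
\]
They are rational and linearly independent.

At $v_1$, all $x_i$, and hence all $P_i$, are nonzero. In the chart $x_m=1$,
the functions $\psi_1,\dots,\psi_{m-1}$, together with
$s_1,\dots,s_{m-1}$, the $y_j$ and $h$, form a regular system of parameters
at $v_1$. Indeed, modulo the latter variables, $\psi_i$ is a unit times
$x_i-t\kappa_ix_{i+1}$. The local ring of $Z(F_t,G)$ at $v_1$ is therefore
\[
\Q[[s_1,\dots,s_{m-1},(y_j),h]]\big/
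\bigl(g_1,\dots,g_m,(\varphi_{c_j}(y_j))\bigr).
\]
This is an artinian complete intersection defined by forms. Its length is
$\prod_ie_i\prod_jc_j$, which is odd.
\end{proof}

It remains to correct the Witt class.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemma~\ref{lem:two}, we may assume $n\ge3$. Take $P$, $f$ and $z_0$ from
Lemma~\ref{lem:sig}. In case (I), put $(F_t,G_t)=(F,G)$, $\mu=1$ and $v_1=v$.
In the other cases, use Lemma~\ref{lem:split} with a small $t\in\Q^*$.

Transversality and the absence of common zeros are open conditions. So
$Y=Z(F_t,P)$ is finite, reduced, and disjoint from $Z(G_t)$. In particular
$P(v_\nu)\ne0$ for all $\nu$, and
\[
Z=Z(F_t,G_tP)=Y\sqcup Z(F_t,G_t).
\]
The coordinate ring $K$ of $Y$ has $\Q$ as a direct factor, because
$z_0\in Y$. By (Z3), the sequence $(F_t,G_tP,f)$ is regular, of signature
$\pm\sigma$. Apply Lemma~\ref{lem:zeros} to $Z$, choosing the sign of $\rho$
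so that $\beta_f$ has signature $\sigma$. In $W(\Q)$ we have
\[
\beta_f=\Tr\br{\gamma f}+O+O',
\]
where $O$ is the summand at $v_1$, and $O'$ is the sum of those at
$v_2,\dots,v_\mu$. The rank of $O$ is odd. In cases (II) and (III) the rank
of $O'$ is odd, while in case (I) we have $O'=0$.

Choose a rational form $f^*$ of degree $a$ such that $\theta=f^*/f$ takes
distinct values at the complex points of $Y$. This excludes only finitely
many proper linear subspaces, and ensures that $K=\Q[\theta]$. Let
$\tau\in\Q$ with $\tau-\theta\in K^*$, and let $u,u'\in\Q^*$. The points
$v_\nu$ are linearly independent, and $P(v_\nu)\ne0$. Hence there is a
rational linear form $l$ such that
\[
\tilde f=\tau f-f^*+lP
\]
satisfies $\tilde f(v_1)=uf(v_1)$, and $\tilde f(v_\nu)=u'f(v_\nu)$ for
$\nu\ge2$. On $Y$ we have $\tilde f=f\cdot(\tau-\theta)$. Thus $\tilde f$ has
no zero on $Z$, and $(F_t,G_tP,\tilde f)$ defines a homogeneous $WACI$ with
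degree vector $\dd$. By Lemma~\ref{lem:zeros}, (Z1) and (Z2), its Witt class
is
\begin{equation}
\label{eq:final}
\beta_{\tilde f}=\Tr\br{\gamma f(\tau-\theta)}+\br uO+\br{u'}O' .
\end{equation}

We now use Lemma~\ref{lem:witt}, with $\gamma f$ in place of $\gamma$. In
cases (II) and (III), take $E=-\sigma\br1$, $O_1=O$ and $O_2=O'$. We obtain
$\tau,u,u'$ for which \eqref{eq:final} equals $\sigma\br1$.

In case (I), duality gives $r\equiv\prod_id_i\pmod2$, so $\sigma$ is odd.
Take $E=0$, $O_1=O$ and $O_2=-\sigma\br1$. We obtain $\tau,u$ for which
\eqref{eq:final} equals $\sigma\br{u_2}$, with $u_2>0$. Rescaling the
orientation turns this class into $\sigma\br1$.

In all cases the algebra satisfies \eqref{eq:z}, with signature $\sigma$. It
is generated in degree $2$, hence smoothable by Theorem~\ref{thm:smooth}.
Reversing the orientation of the manifold gives the signature $-\sigma$.
\end{proof}

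\begin{remark}
\label{rem:ell}
A $1$-connected space whose rational cohomology is a homogeneous $WACI$ is
formal and rationally elliptic. So every product of complex projective spaces
of dimension $4k$ shares its Betti numbers with a rationally elliptic closed
smooth manifold whose intersection pairing is positive definite. For
$\dd=(2,\dots,2)$, we get such a manifold with the Betti numbers of
$(S^2)^{2k}$ and with signature $\binom{2k}{k}$. The case $k=2$ is the
signature $6$ case of \cite[Theorem 4.1]{PP}.

Homogeneity cannot simply be dropped from Theorem~\ref{thm:real}. The algebra
$\Q[z]/(z^3)$, with $|z|=6$, is determined by the degrees of its generator
and of its relation, and it is not smoothable (Example~\ref{ex:sharp}).
\end{remark}

\end{document}
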